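\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb,a4wide,enumerate}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\B}{\mathcal{B}}

\title{Reduction rules and kernels for the nearest neighbour interchange distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The nearest neighbour interchange (NNI) distance between two unrooted binary phylogenetic trees is at least the number $r$ of splits of the first tree that are missing from the second. Computing this distance is NP-hard, and the chain reduction that yields small kernels for other tree distances does not preserve it. We show that deciding whether the NNI distance is at most $k$ has a kernel with $O(p^3)$ taxa, where $p=k-r$, and can be done deterministically in time $2^{O(p)}\cdot\poly(n)$ for trees on $n$ taxa. Earlier exact algorithms are exponential in $k$, which can be of order $n$ even when $p=0$. We also give a distance-preserving kernel with $r\log_2 r+O(r)$ taxa, and show that no reduction that deletes taxa and preserves the distance can beat this by more than a constant factor. To our knowledge these are the first subquadratic kernel for the NNI distance and the first fixed-parameter results for it above the Robinson--Foulds bound.
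\end{abstract}

\section{Introduction}

The evolutionary relationships among a set $X$ of $n$ taxa are commonly summarized by an unrooted binary tree with leaf set $X$. Different genes or inference methods often give different trees, and one then wants to measure how far apart two such trees are. One of the oldest measures is the nearest neighbour interchange (NNI) distance \cite{robinson}, the least number of swaps of two subtrees across a single edge that turn one tree into the other. DasGupta et al.~\cite{dasgupta} proved that computing it is NP-hard, and that one can decide whether it is at most $k$ in time $O(n^2\log n+n\cdot 2^{11k})$. Li, Tromp and Zhang \cite{ltz} gave a polynomial-time approximation with ratio $\log_2 n+O(1)$.

For related distances, much more is known about preprocessing. Allen and Steel \cite{allensteel} showed that collapsing common pendant subtrees and shortening common chains leaves a number of taxa that is linear in the tree bisection and reconnection (TBR) distance. The size of this \emph{kernel} has since been lowered from $28k$ to $15k-9$ \cite{tight}, $11k-9$ \cite{newrules} and $9k-8$ \cite{deep}. The rotation distance between ordered trees also has a linear kernel \cite{cleary,lucas}, because a shortest rotation sequence never disturbs an edge that the two trees share \cite{stt88}. Neither argument works for NNI. Shortening a common chain can change the distance \cite{allensteel}, and there are pairs of trees for which every shortest sequence destroys a shared split and later rebuilds it \cite{ltz}. One can cut common chains down to length $O(k)$, since $k$ moves affect at most $k$ edges, but this leaves $O(k^2)$ taxa. We know of no better bound in the literature.

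The parameter $k$ also has a weakness. Let $r$ be the number of splits of the first tree that are missing from the second, which is half of the Robinson--Foulds distance \cite{rf}. A move replaces one split, so $r$ moves are always needed. Already when a single taxon has been displaced along a long path, $r$ can be of order $n$, although the instance is easy. It is therefore natural to parameterize above the lower bound, in the sense of \cite{mahajan}, by $p=k-r$. We are not aware of an earlier algorithm that runs in polynomial time for each fixed $p$.

In this article we address both questions. We prove that deciding whether the NNI distance is at most $k$
\begin{enumerate}[(a)]
\item has a kernel with $O(p^3)$ taxa (Theorem~\ref{t:kernel});
\item can be done in time $2^{O(p)}\cdot\poly(n)$ (Theorem~\ref{t:alg}); and
\item has a kernel with $r\log_2 r+O(r)\le k\log_2 k+O(k)$ taxa (Theorem~\ref{t:rlogr}).
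\end{enumerate}
The bounds in (a) and (b) do not depend on $r$. To obtain them we record which moves of a shortest sequence depend on which others. The resulting graph has at most $p$ independent cycles, and after pruning it consists of $O(p)$ special nodes joined by $O(p)$ paths, called sides. A long side either moves one subtree along a common chain, or contains many places at which the instance can be cut in two, all at the same cost. Our reduction rules detect both situations from the two trees alone.

Dependency graphs of this kind have been used for rotations and flips by Sleator, Tarjan and Thurston \cite{stt92} and by Kanj, Sedgwick and Xia \cite{kanj}. Bounding a kernel by counting the sides of a generator, and limiting the content of each side by reduction rules, is the technique of Kelk and Linz \cite{tight,newrules} for the TBR distance. Our Theorem~\ref{t:chain} plays the role that their chain-preservation theorem \cite{newrules} plays for agreement forests.

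Section~\ref{s:rules} presents the reduction rules, and Sections~\ref{s:kernel}--\ref{s:rlogr} prove (a)--(c). We then show that (c) is asymptotically tight for distance-preserving deletion of taxa, and close with some open questions.

\section{Preliminaries}

\noindent{\bf Trees and splits.} A \emph{tree} on $X$, where $n=|X|\ge3$, is an unrooted tree with leaf set $X$ whose other vertices have degree 3. The \emph{parent} of a leaf is its neighbour. An edge is \emph{pendant} if it is incident with a leaf, and \emph{internal} otherwise. Deleting an edge partitions $X$ into a \emph{split} $A|B$, and we call $A$ and $B$ \emph{clusters} of the tree. A \emph{cherry} is a cluster of size two. Deleting an internal vertex partitions $X$ into three clusters, the \emph{tripartition} at that vertex.

A split is \emph{nontrivial} if both sides have at least two taxa. We write $\Sigma(T)$ for the set of $n-3$ nontrivial splits of $T$. A split \emph{divides} a set if both of its sides meet that set. Two splits \emph{cross} if each side of one meets each side of the other. Splits of the same tree never cross.

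For $Y\subseteq X$, the \emph{restriction} $T|Y$ is the minimal subtree connecting $Y$, with degree-2 vertices suppressed. An \emph{instance} is a pair $I=(T,T')$ of trees on $X$. We write $I|Y=(T|Y,T'|Y)$ and $I-x=I|(X\setminus\{x\})$, and we identify instances that differ only in the names of taxa.\\

\noindent{\bf Moves and paths.} Deleting the two ends of an internal edge leaves four subtrees, with taxon sets $A,B,C,D$, say, where the split of the edge is $A\cup B\,|\,C\cup D$. An (NNI) \emph{move} exchanges the subtrees on $B$ and $C$. It \emph{destroys} the split $A\cup B\,|\,C\cup D$, \emph{creates} the crossing split $A\cup C\,|\,B\cup D$, and changes no other split. We call $A,B,C,D$ the \emph{cells} of the move. A \emph{path} $\pi$ for $I$ is a sequence of moves from $T$ to $T'$, and the distance $d(I)$ is the least length $|\pi|$ of a path. We put $d(I)=0$ when there are at most three taxa.

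A move \emph{survives} in $Y$ if $Y$ meets all four cells. A surviving move restricts to a move on $Y$, and any other move leaves the restriction to $Y$ unchanged. Thus $\pi$ restricts to a path for $I|Y$. For a taxon $x$, let $\delta_\pi(x)$ be the number of moves of $\pi$ that have $\{x\}$ as a cell. This is the number of moves lost when $x$ is deleted. It is also the number of times that the tripartition at the parent of $x$ changes.

The only earlier result that we need is the following. Part (ii) rests on the encoding method of \cite{stt92}.

\begin{theorem}[\cite{ltz}]\label{t:known}
There is a positive integer $c$ such that (i) any two trees on the same $n$ taxa are at distance at most $n\log_2n+cn$, and (ii) at most $c^{n+m}$ trees are within distance $m$ of a given tree on $n$ taxa.
\end{theorem}

\noindent{\bf Excess.} A split is \emph{shared} if it belongs to both $T$ and $T'$. Let $r(I)=|\Sigma(T)\setminus\Sigma(T')|$. The \emph{excess} of a path and of an instance are
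$$\ex(\pi)=|\pi|-r(I)\qquad\mbox{and}\qquad \ex(I)=d(I)-r(I).$$
Instances with at most four taxa have excess 0. Every split in $\Sigma(T)\setminus\Sigma(T')$ must be destroyed, so at most $\ex(\pi)$ moves destroy a split outside this set. Likewise, at most $\ex(\pi)$ moves create a split outside $\Sigma(T')\setminus\Sigma(T)$.

A move is \emph{direct} if it destroys a split of $T$ and creates a split of $T'$. As these two splits cross, a direct move never destroys a split of $T'$ and never creates a split of $T$. At most $2\,\ex(\pi)$ moves are not direct. Let $\B(\pi)$ be the set of splits destroyed or created by those moves. Then
\begin{equation}\label{e:bad}
|\B(\pi)|\le4\,\ex(\pi).
\end{equation}

\noindent{\bf Kernels.} Given $I$ and $k$, we wish to decide whether $d(I)\le k$, that is, whether $\ex(I)\le p$ for $p=k-r(I)$. We may assume that $p\ge0$. A \emph{kernel} is a polynomial-time algorithm that returns an equivalent input whose size is bounded in terms of the parameter.

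\section{Three reduction rules}\label{s:rules}

Throughout this section $I=(T,T')$ is an instance on $X$ and $p\ge0$ is an integer. Each rule replaces $I$ by one or two smaller instances. It is \emph{safe} if their total excess $e'$ satisfies $\min\{e',p+1\}=\min\{\ex(I),p+1\}$. We first describe how an instance can be cut in two.

\subsection{Joints}

A \emph{joint} of $I$ is a partition $J=(Z;L,R)$ of $X$, with $|Z|\ge2$ and $|L\cup R|\ge3$, such that $Z$ is a cluster of one tree and $L$ and $R$ are clusters of the other. The order of $L$ and $R$ is immaterial. The joint is \emph{forward} if $Z$ is a cluster of $T'$ and $L,R$ are clusters of $T$, and \emph{backward} if the same holds with the trees exchanged. Reversing paths exchanges these notions, so in proofs we may take a given joint to be forward. The \emph{splits of $J$} are the nontrivial splits that have $Z$, $L$ or $R$ as a side. There are between one and three of them.

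Choose $a\in L$, $b\in R$ and $z\in Z$, and put $Y_\inn=Z\cup\{a,b\}$ and $Y_\out=L\cup R\cup\{z\}$. The \emph{halves} of $J$ are $I_\inn=I|Y_\inn$ and $I_\out=I|Y_\out$. Up to renaming, they do not depend on $a,b,z$. The \emph{value} of $J$ is
$$\val(J)=\ex(I_\inn)+\ex(I_\out).$$
A tree \emph{fits} $J$ if it has $Z$ as a cluster or has both $L$ and $R$ as clusters. A path \emph{respects} $J$ if all of its trees fit $J$.

Call a nontrivial split of $X$ \emph{inner} if it divides neither $L$ nor $R$ and has neither as a side. Call it \emph{outer} if it does not divide $Z$ and does not have $Z$ as a side. No split is both. Let $\varphi$ restrict inner splits to $Y_\inn$ and outer splits to $Y_\out$. Then $\varphi$ is an injection into the disjoint union of the sets of nontrivial splits of $Y_\inn$ and of $Y_\out$.

\begin{lemma}\label{l:joint}
Let $J$ be a joint of $I$.
\begin{enumerate}[(i)]
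\item We have $r(I)=r(I_\inn)+r(I_\out)$ and $\ex(I)\le\val(J)$.
\item If a shortest path $\pi$ respects $J$, then $\ex(I)=\val(J)$, the restrictions $\pi_\inn$ and $\pi_\out$ of $\pi$ to the halves are shortest paths, and $\varphi$ maps $\B(\pi)$ bijectively to $\B(\pi_\inn)\sqcup\B(\pi_\out)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be a tree that fits $J$. If $L$ and $R$ are clusters of $U$, then a split in $\Sigma(U)$ that is not inner has a side contained in $L$ or in $R$, and so is outer. If $Z$ is a cluster of $U$, then a split that is not outer has a side contained in $Z$, and so is inner. Hence $\varphi$ is defined on $\Sigma(U)$. Since $(|Y_\inn|-3)+(|Y_\out|-3)=n-3$, injectivity gives
\begin{equation}\label{e:phi}
\varphi(\Sigma(U))=\Sigma(U|Y_\inn)\sqcup\Sigma(U|Y_\out).
\end{equation}
Both $T$ and $T'$ fit $J$, so $r$ is additive.

Let $J$ be forward. Starting from $T$, follow a shortest path for $I_\inn$, with the subtrees on $L$ and $R$ in place of $a$ and $b$. The tree reached is $T|Y_\out$ with $z$ replaced by the subtree of $T'$ on $Z$. Now follow a shortest path for $I_\out$, with that subtree in place of $z$. This shows that $d(I)\le d(I_\inn)+d(I_\out)$, which completes (i).

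If $\pi$ respects $J$, then (\ref{e:phi}) holds for all of its trees. A move that replaces $\sigma$ by $\tau$ therefore survives in exactly one half, where it replaces $\varphi(\sigma)$ by $\varphi(\tau)$. It is direct in that half exactly when it is direct in $\pi$. In particular $|\pi|=|\pi_\inn|+|\pi_\out|$, and (ii) follows from the inequality just proved. \qed
\end{proof}

\begin{lemma}\label{l:respect}
If no split of a joint $J$ lies in $\B(\pi)$, then $\pi$ respects $J$.
\end{lemma}

\begin{proof}
Let $J=(Z;L,R)$ be forward. Every move that destroys or creates a split of $J$ is direct. So the split with side $Z$ is never destroyed, and the splits with sides $L$ and $R$ are never created. If $Z$ is a cluster of $T$, it is a cluster throughout and we are done.

Otherwise a direct move creates $Z|L\cup R$ and destroys a split $\sigma$ of $T$ that crosses it. Both sides of $\sigma$ meet $Z$, and $L$ and $R$ are clusters of $T$, so $\sigma$ divides neither $L$ nor $R$. It does divide $L\cup R$. Hence $L$ and $R$ are cells of this move. They are clusters just before the move, and therefore at all earlier times. After the move $Z$ is always a cluster. \qed
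\end{proof}

\subsection{Pair reduction}

A pair $\{x,y\}$ is \emph{close} if it is a cherry of one tree and $x,y$ are joined by at most three edges in the other. The second condition says that $X\setminus\{x,y\}$ is the union of two disjoint clusters of the other tree. So, for $n\ge5$, the close pairs are exactly the sets $Z$ of size two that occur in joints $(Z;L,R)$.\\

\noindent{\bf Pair reduction.} If $n\ge5$ and $\{x,y\}$ is close, delete $x$. If $n\le4$, discard the instance.\\

\noindent An instance is \emph{pruned} if $n\ge5$ and it has no close pair. The next lemma shows that the rule is safe. It is a restricted analogue of the fact that a rotation which creates a common edge can always be made first \cite{stt88}.

\begin{lemma}\label{l:pair}
If $J=(\{x,y\};L,R)$ is a joint, then every shortest path respects $J$, and $\ex(I)=\ex(I-x)$.
\end{lemma}

\begin{proof}
Let $J$ be forward. Its outer half is $I-x$, which is also $I-y$. Its inner half has four taxa and distance $\varepsilon$, where $\varepsilon=0$ if $\{x,y\}$ is a cherry of $T$ and $\varepsilon=1$ otherwise. For a shortest path $\pi$, Lemma~\ref{l:joint}(i) gives
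$$d(I)-\varepsilon\le d(I-x)\le d(I)-\delta_\pi(x).$$
Thus $\delta_\pi(x)\le\varepsilon$, and likewise $\delta_\pi(y)\le\varepsilon$.

If $\varepsilon=0$, the cherry is never destroyed. If $\varepsilon=1$, the move that creates it has cells $\{x\}$ and $\{y\}$, so no other move changes the tripartition at the parent of $x$ or of $y$. Then $L$ and $R$ are clusters until this move, and $\{x,y\}$ is one afterwards. In both cases $\pi$ respects $J$, and Lemma~\ref{l:joint}(ii) applies. \qed
\end{proof}

\subsection{Joint reduction}

We cannot compute the value of a joint efficiently, but we can recognize certain joints of equal value. Two joints are \emph{linked} if they have one of the following forms, where $x$ is a taxon:
\begin{enumerate}
\item[(L1)] $(Z;L\cup\{x\},R)$ and $(Z\cup\{x\};L,R)$, both forward or both backward;
\item[(L2)] $(Z;L,R)$ and $(X\setminus Z;L',R')$;
\item[(L3)] $(Z;L,\{x\})$ and $(L;Z,\{x\})$.
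\end{enumerate}
A \emph{class} is a connected component of the graph of joints and links.

\begin{lemma}\label{l:link}
Joints in the same class have the same value.
\end{lemma}

\begin{proof}
Choose $a\in L$, $b\in R$ and $z\in Z$. For (L1), let both joints be forward. The inner half of the second joint has taxa $Z\cup\{x,a,b\}$. There $\{x,a\}$ is a cherry of the first tree, while $Z$ and $\{b\}$ are clusters of the second. So $\{x,a\}$ is close, and deleting $x$ gives the inner half of the first joint. The outer half of the first joint has taxa $L\cup R\cup\{x,z\}$. There $\{x,z\}$ is a cherry of the second tree, while $L$ and $R$ are clusters of the first. So $\{x,z\}$ is close, and deleting $x$ gives the outer half of the second joint. Now apply Lemma~\ref{l:pair} twice.

For (L2), let the first joint be forward. In its inner half, $\{a,b\}$ is a cherry of the second tree. If the second joint is forward, then $L'$ and $R'$ are clusters of $T$ with union $Z$. If it is backward, then $L\cup R$ is a cluster of $T$. In both cases $\{a,b\}$ is close in this half, and deleting $b$ gives the outer half of the second joint. By symmetry, the remaining two halves also have equal excess.

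For (L3), the two joints have the same halves in opposite order. \qed
\end{proof}

Call two joints \emph{disjoint} if they have no split in common.\\

\noindent{\bf Joint reduction.} In each class, greedily choose an inclusion-maximal family of pairwise disjoint joints. If one of these families has more than $4p$ members, replace $I$ by the two halves of one of its members.

\begin{lemma}\label{l:jointsafe}
The joint reduction is safe.
\end{lemma}

\begin{proof}
Let $J$ be the joint used. If $\ex(I)>p$, then $\val(J)>p$ by Lemma~\ref{l:joint}(i). Otherwise let $\pi$ be a shortest path. By (\ref{e:bad}), some member $J'$ of the family has no split in $\B(\pi)$. Lemmas~\ref{l:respect}, \ref{l:joint}(ii) and \ref{l:link} give $\ex(I)=\val(J')=\val(J)$. \qed
\end{proof}

\subsection{Crossed-chain reduction}

A sequence $C=(x_1,\ldots,x_m)$ of distinct taxa, $m\ge1$, is a \emph{crossed chain} if $X\setminus C$ has a partition into sets $P,W,Q$, with $|P|,|Q|\ge2$ and $W\ne\emptyset$, such that for all $0\le i\le m$,
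$$P\cup W\cup\{x_1,\ldots,x_i\}\mbox{ is a cluster of }T,\qquad P\cup\{x_1,\ldots,x_i\}\mbox{ is a cluster of }T'.$$
So the taxa of $C$ hang from a path in the same order in both trees, and $W$ has passed from one end of this path to the other.

For $x=x_i$, put $P_x=P\cup\{x_1,\ldots,x_{i-1}\}$ and $Q_x=Q\cup\{x_{i+1},\ldots,x_m\}$. The tripartitions at the parent of $x$ are
\begin{equation}\label{e:trip}
\{P_x\cup W,\ \{x\},\ Q_x\}\mbox{ in }T,\qquad\{P_x,\ \{x\},\ W\cup Q_x\}\mbox{ in }T'.
\end{equation}
In particular $x$ is in no cherry, and $x$ alone determines $P_x$, $W$ and $Q_x$. A successor of $x$ in a crossed chain is a taxon $y\in Q_x$ such that $Q_x\setminus\{y\}$ is a cluster of $T$ of size at least two. There is at most one such $y$, and predecessors are unique in the same way. Hence two crossed chains that share a taxon extend to a common one, and the maximal crossed chains are pairwise disjoint.

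We call the maximal crossed chains, and the single taxa that lie in no crossed chain, the \emph{blocks} of $I$. Let $\kappa(I)$ be the number of blocks.

A path $\pi$ \emph{preserves} a crossed chain if $\delta_\pi(x)=1$ for some taxon $x$ of the chain. The following theorem, whose proof is in the appendix, describes exactly how the excess depends on the lengths of crossed chains.

\begin{theorem}\label{t:chain}
Let $C_1,\ldots,C_t$ be pairwise disjoint crossed chains of $I$, each with at least two taxa. Obtain $I^\circ$ by deleting all but two taxa of each $C_j$. Then what remains of each $C_j$ is a crossed chain $C_j^\circ$ of $I^\circ$, and
$$\ex(I)=\min_\pi\Big(\ex(\pi)+\sum_{j:\ \pi\text{ does not preserve }C_j^\circ}(|C_j|-2)\Big),$$
where $\pi$ ranges over the paths for $I^\circ$.
\end{theorem}

\noindent{\bf Crossed-chain reduction.} If a crossed chain has more than $p+3$ taxa, delete all but $p+3$ of them.\\

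\noindent This rule is safe by Theorem~\ref{t:chain} with $t=1$. The instance $I^\circ$ is unchanged, and both before and after the reduction a path that does not preserve the chain pays at least $p+1$.

An instance has polynomially many clusters, and hence polynomially many joints. All three rules can therefore be tested and applied in polynomial time.

\section{A cubic kernel for the excess}\label{s:kernel}

Call an instance \emph{$p$-reduced} if none of the three rules applies to it. The heart of the kernel is the following bound.

\begin{theorem}\label{t:size}
Let $I$ be a $p$-reduced instance with excess $e$. Then $e\ge1$ and, if $e\le p$, then $I$ has at most $e(2016p+26)(p+3)$ taxa.
\end{theorem}

To prove it, we associate a graph with a shortest path. Let $I$ be any instance with $n\ge5$ and excess $e$, and fix a shortest path for $I$. We view a move as removing an internal edge together with its two ends, and inserting a new edge with two new ends. The four \emph{outer} edges of the move, which lead to its cells, keep their identity and are reattached. For each internal edge of $T$ that is never removed, we append an \emph{idle} operation, which removes that edge and its ends in the same way but inserts an edge with the same split. Moves and idle operations are called \emph{steps}.

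Let $N$ be the number of steps, and put $q=N-(n-3)$. There are $r(I)+e$ moves and at most $n-3-r(I)$ idle steps, and every internal edge of $T$ is removed. Hence $0\le q\le e$.

An edge or vertex is \emph{initial} if it is present before the first step, and \emph{final} if it is present after the last. An edge that is neither is \emph{transient}. The edges that are both initial and final are exactly the pendant edges. An edge keeps its split, and an internal vertex keeps its three edges, for as long as it exists. So the edges at an initial vertex are initial, and those at a final vertex are final.

A step is \emph{regular} if it removes an initial edge and inserts a final one. Exactly $n-3$ steps do the former and exactly $n-3$ do the latter, so at most $2q$ steps are irregular.

The \emph{history graph} $\Gamma$ has the steps as its nodes. Each vertex that is inserted by a step $s$ and later removed by a step $s'$ is an \emph{arc} from $s$ to $s'$. Every step handles four vertices. Those that are not arcs we call \emph{free}: a free removed vertex is initial, and a free inserted vertex is final. For an end of an edge $f$, consider the vertices that successively occupy this end. Those that are arcs form a directed path in $\Gamma$, the \emph{track} of that end.

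\begin{lemma}\label{l:history}
The graph $\Gamma$ is connected and has $N+q-1$ arcs. Each regular step of degree 1 yields a close pair, and different steps yield disjoint pairs. If $q=0$, and in particular if $e=0$, then $I$ has two disjoint close pairs.
\end{lemma}

\begin{proof}
The steps remove $2N$ vertices, including all $n-2$ internal vertices of $T$. So there are $2N-(n-2)=N+q-1$ arcs.

A step that removes a non-initial edge has an incoming arc. Hence every step is connected to one that removes an initial edge. If internal edges $f$ and $g$ of $T$ meet in a vertex $v$, their tracks at $v$ lead from the step that removes $v$ to the steps that remove $f$ and $g$. The internal edges of $T$ form a subtree, so $\Gamma$ is connected.

A regular step of degree 1 has three free vertices. By symmetry, suppose that both removed vertices are initial and that one inserted vertex is final. The two outer edges at the latter are initial and final, so they are the pendant edges of two taxa $x$ and $y$. These form a cherry of $T'$ and are joined by at most three edges in $T$. The parent of $x$ is initial before this step and final after it, so no other step has the pendant edge of $x$ as an outer edge. The same holds for $y$, which gives disjointness.

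If $q=0$, then $\Gamma$ is a tree with $n-3\ge2$ nodes, all regular, and it has two nodes of degree 1. \qed
\end{proof}

From now on let $I$ be pruned. Then $1\le q\le e$, some step is irregular, and every regular step has degree at least 2. A step is \emph{plain} if it is regular and has degree 2, and \emph{special} otherwise. The components of the subgraph induced by the plain steps are paths, which we call \emph{sides}. Replacing each side by a single edge gives the \emph{generator} of $\Gamma$.

\begin{lemma}\label{l:count}
There are at most $6q-2$ special steps and at most $7q-3$ sides.
\end{lemma}

\begin{proof}
The sum of $\deg(s)-2$ over all steps $s$ is $2q-2$. Plain steps contribute 0, the at most $2q$ irregular steps contribute at least $-1$ each, and regular special steps contribute at least 1 each. So at most $4q-2$ special steps are regular, which gives the first bound. The degrees of the special steps sum to at most $2(6q-2)+2q-2=14q-6$, and each side accounts for two of these incidences. \qed
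\end{proof}

We next classify the plain steps by their two free vertices. If these had two outer edges in common, the step would be idle and the two edges would be pendant, giving a common cherry. As $I$ is pruned, two cases remain.

\begin{description}
\item[Slides.] The free vertices have one outer edge in common. Then the step is a move, one free vertex is initial and the other is final, and the common edge is the pendant edge of a taxon $x$. As in Lemma~\ref{l:history}, no other step has this edge as an outer edge. Let $Q$ be the other cell at the initial free vertex, $P$ the other cell at the final free vertex, and $W$ the fourth cell. The outer edge to $Q$ is initial and the one to $P$ is final. We call the outer edge to $W$ the \emph{passenger}. The incoming and outgoing arcs have the tripartitions
\begin{equation}\label{e:slide}
\{P,\ W,\ Q\cup\{x\}\}\qquad\mbox{and}\qquad\{P\cup\{x\},\ W,\ Q\}.
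\end{equation}
\item[Turns.] The free vertices have no outer edge in common, and then neither do the two arcs. There are three possibilities. Both arcs may be outgoing, with all outer edges initial. Both may be incoming, with all outer edges final. Or the step is idle, with two final outer edges at its incoming arc and two initial outer edges at its outgoing arc.
\end{description}

A \emph{side arc} is an arc between two plain steps. It is a vertex with three edges: the final internal edge inserted by its tail, the initial internal edge removed by its head, and a third edge. Let $F$, $S$ and $W$ be the corresponding parts of its tripartition, so that $|F|,|S|\ge2$. If the third edge is initial, then $(F;S,W)$ is a forward joint. If it is final, then $(S;F,W)$ is a backward joint. These are the \emph{joints of the arc}. An arc whose third edge is transient has no joints.

\begin{lemma}\label{l:side}
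For each side, the joints of all of its arcs lie in a single class.
\end{lemma}

\begin{proof}
If an arc has two joints, its third edge is pendant and they are linked by (L3). Now consider two side arcs that meet at a step $s$. It suffices to show that either neither arc has a joint, or they have linked joints.

Suppose that $s$ is a slide, with notation as in (\ref{e:slide}). If the passenger is transient, neither arc has a joint. If it is initial, the arcs have the forward joints $(P;Q\cup\{x\},W)$ and $(P\cup\{x\};Q,W)$. If it is final, they have the backward joints $(Q\cup\{x\};P,W)$ and $(Q;P\cup\{x\},W)$. In both cases (L1) applies.

Suppose that $s$ is a turn. In each of the three possibilities, an outgoing arc has two initial outer edges and an incoming arc has two final outer edges. So each arc has a joint $(Z;L,R)$ in which $L$ and $R$ are the cells at that arc. The cells at the two arcs are complementary, and (L2) applies. \qed
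\end{proof}

\begin{lemma}\label{l:blocks}
Let $I$ be pruned with excess $e$. Let $H$ be a set of splits that contains a split of every joint of every side arc. Then $\kappa(I)\le26e+24|H|$.
\end{lemma}

\begin{proof}
Call a side arc \emph{smooth} if its head and tail are slides with the same passenger. At the arcs of a plain step, the only edge that can be transient is the passenger of a slide. So every side arc with a transient edge is smooth.

Let $u$ be a side arc that is not smooth. Then $u$ has a joint, so it has an initial or final edge $f$ whose split is in $H$. Suppose that $u$ is neither the first nor the last arc of the track of $f$ on which it lies. Then, at both the head and the tail of $u$, the edge $f$ is an outer edge common to the two arcs of that step. Both steps are then slides with passenger $f$, a contradiction. There are at most $2|H|$ choices for $f$, and each has two tracks. Hence at most $8|H|$ side arcs are not smooth.

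Cutting the sides at these arcs leaves $\rho\le7q-3+8|H|$ paths. Consider one with $m\ge3$ steps. It is a directed path of slides with a common passenger, and we write $\{x_i\},P_i,W,Q_i$ for the cells of its $i$th slide. By (\ref{e:slide}),
$$P_{i+1}=P_i\cup\{x_i\}\qquad\mbox{and}\qquad Q_i=Q_{i+1}\cup\{x_{i+1}\}.$$
Every $P_i$ is a cluster of $T'$ and every $Q_i$ is a cluster of $T$. So $(x_2,\ldots,x_{m-1})$ is a crossed chain, with $P=P_2$ and $Q=Q_{m-1}$.

Different slides have different taxa, so these chains cover at least $N-(6q-2)-2\rho$ taxa. Since $n=N-q+3$, at most $5q+1+2\rho$ taxa are left. Each crossed chain lies in one block, and therefore
$$\kappa(I)\le5q+1+3\rho\le26q+24|H|\le26e+24|H|.$$
\qed
\end{proof}

\noindent{\it Proof of Theorem~\ref{t:size}.} As $I$ is pruned, $e\ge1$ by Lemma~\ref{l:history}. In each class the greedy family has at most $4p$ members. By maximality, their at most $12p$ splits include a split of every joint in the class. By Lemmas~\ref{l:count} and \ref{l:side}, the joints of side arcs lie in at most $7e$ classes. Lemma~\ref{l:blocks} therefore applies with $|H|\le84ep$ and gives $\kappa(I)\le26e+2016ep$. No block has more than $p+3$ taxa. \qed

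\begin{theorem}\label{t:kernel}
Deciding whether $d(I)\le r(I)+p$ has a kernel with $O(p^3)$ taxa and the same parameter $p$.
\end{theorem}

\begin{proof}
If $p\ge n$, return the input. Otherwise keep a list of instances, initially just $I$, and apply the three rules exhaustively to its members. Consider the sum of $n_i-3$ over the list, where $n_i$ is the number of taxa of the $i$th member. Deleting taxa lowers this sum. The joint reduction keeps it fixed and lengthens the list, and both new terms are positive. So there are $O(n)$ applications.

By safety, $\ex(I)\le p$ if and only if the final list has total excess at most $p$. If the list is empty, the answer is yes. By Theorem~\ref{t:size}, the answer is no if it has more than $p$ members or more than $p(2016p+26)(p+3)$ taxa in total. In these cases return a trivial input with the same answer.

It remains to merge the list into one instance. Given two members $I_1$ and $I_2$ on disjoint taxon sets, delete one leaf from each. In both trees, join the two former parents by a path with $p+1$ edges, and attach a new taxon to each of the $p$ interior vertices, in the same order in both trees. Call the result $I_{12}$.

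Each edge of this path has a shared split $A|B$. It gives a joint $(A;L,R)$, where $L$ and $R$ are the two clusters of the first tree that make up $B$. Reducing common cherries turns its halves into $I_1$ and $I_2$, so its value is $\ex(I_1)+\ex(I_2)$. A path of excess at most $p$ leaves one of these $p+1$ splits intact, and so respects the corresponding joint. By Lemma~\ref{l:joint},
$$\min\{\ex(I_{12}),p+1\}=\min\{\ex(I_1)+\ex(I_2),p+1\}.$$
Merging the whole list in this way adds fewer than $p^2$ taxa. \qed
\end{proof}

\section{A single-exponential algorithm}

Searching the kernel exhaustively would take time $2^{O(p^3)}$. To do better, we branch on joints until only $O(p)$ blocks remain. Two lemmas are needed.

\begin{lemma}\label{l:positive}
If $I$ is pruned, then both halves of every joint have positive excess.
\end{lemma}

\begin{proof}
Let $(Z;L,R)$ be a forward joint. We have $|Z|\ge3$, since $Z$ is not a close pair. We also have $|L\cup R|\ge4$, since otherwise $L$ or $R$ would be a cherry of $T$ inside a three-taxon cluster of $T'$, and so would be close. Thus both halves have at least five taxa.

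Suppose that a half has excess 0. By Lemma~\ref{l:history} it has two disjoint close pairs. In either tree of the half, the paths joining these pairs are vertex-disjoint. Indeed, both have at most three edges, so a common vertex would be the parent of one taxon from each pair. Its third neighbour would then be the parent of the other two taxa, and the tree would have only four leaves.

In the inner half, take a pair whose path in $T'|Y_\inn$ avoids the parent of $a$ and $b$. This pair lies in $Z$. In the outer half, take a pair whose path in $T|Y_\out$ avoids the parent of $z$. This pair lies in $L$ or in $R$. In each case the two taxa are joined by as many edges in $T$ and $T'$ as in the corresponding trees of the half. So $I$ has a close pair, a contradiction. \qed
\end{proof}

\begin{lemma}\label{l:base}
The number $\min\{\ex(I),p+1\}$ can be computed in time $2^{O(\kappa(I)+p)}\cdot\poly(n)$.
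\end{lemma}

\begin{proof}
Apply Theorem~\ref{t:chain} to the blocks with at least two taxa. The instance $I^\circ$ has at most $2\kappa(I)$ taxa, so only paths of length at most $2\kappa(I)+p$ matter. By Theorem~\ref{t:known}(ii), they visit $2^{O(\kappa(I)+p)}$ different trees in total. Run a breadth-first search to this depth, in which a state consists of a tree and, for each taxon $x$, the value $\min\{\delta(x),2\}$ for the moves made so far. There are $2^{O(\kappa(I)+p)}$ states. The last state of a path determines which chains it preserves, so the minimum in Theorem~\ref{t:chain} can be read off. \qed
\end{proof}

\begin{theorem}\label{t:alg}
There is a deterministic algorithm that decides whether $d(I)\le r(I)+p$ in time $2^{O(p)}\cdot\poly(n)$.
\end{theorem}

\begin{proof}
A node of the search tree holds a list of instances, some of whose splits are \emph{marked}. At the root the list contains only $I$, and nothing is marked. When an instance is replaced by the halves of a joint, its marks are transferred by $\varphi$. We regard deleting a taxon of a close pair as such a replacement, followed by discarding the inner half. At each node we proceed as follows.
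\begin{enumerate}
\item Apply the pair reduction exhaustively. Reject if the list has more than $p$ members, or if more than $4p$ marks have been made on the way from the root.
\item If some member has a joint $J$ with no marked split, branch in at most four ways: replace that member by the halves of $J$, or mark one of the splits of $J$.
\item Otherwise, reject if some member has more than $122p$ blocks. If none does, use Lemma~\ref{l:base} on each member, and accept if the total excess is at most $p$.
\end{enumerate}
By Lemma~\ref{l:positive}, neither half of $J$ disappears under the pair reduction. So every branch lengthens the list or makes a mark, and the depth is at most $5p+1$. This gives the running time. The total excess of the list never decreases, by Lemmas~\ref{l:joint}(i) and \ref{l:pair}, so the algorithm accepts only if $\ex(I)\le p$.

Conversely, let $\ex(I)\le p$. We follow a branch along which the members $I_i$ have total excess $\ex(I)$ and have shortest paths $\pi_i$ such that all marks of $I_i$ lie in $\B(\pi_i)$. Pair reductions maintain this by Lemmas~\ref{l:pair} and \ref{l:joint}(ii). They lose no mark, because a shortest path on four taxa has only direct moves. In Step~2, if $\pi_i$ respects $J$ we take the halves, and Lemma~\ref{l:joint}(ii) applies. Otherwise Lemma~\ref{l:respect} provides a split of $J$ in $\B(\pi_i)$, and we mark it.

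On this branch at most $4p$ marks are made, by (\ref{e:bad}). The list has at most $p$ members, since pruned instances have positive excess. So Step~3 is reached. At that point every joint has a marked split, and Lemma~\ref{l:blocks} gives $\kappa(I_i)\le26p+24\cdot4p=122p$ for every $i$. Hence the algorithm accepts. \qed
\end{proof}

\section{A near-linear kernel for the distance}\label{s:rlogr}

When $p$ is comparable to $k$, a different rule gives a much smaller kernel.

\begin{theorem}\label{t:rlogr}
Given an instance $I$ with $r=r(I)\ge1$, one can find in polynomial time a set $Y$ of at most $r\log_2r+O(r)$ taxa such that $d(I|Y)=d(I)$. In particular, deciding whether $d(I)\le k$ has a kernel with $k\log_2k+O(k)$ taxa.
\end{theorem}

The idea is to give each region of disagreement a budget, and to show that a shortest path destroys shared splits only as far as these budgets reach.

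Let $S$ be the \emph{strict consensus tree}, obtained from $T$ by contracting the $r$ edges whose splits are not shared. If $g(v)$ is the degree of an internal vertex $v$ of $S$, then $\sum_v(g(v)-3)=r$. With $c$ as in Theorem~\ref{t:known}, put
$$\mu(v)=0\ \mbox{ if }g(v)=3,\qquad \mu(v)=\lceil g(v)\log_2g(v)\rceil+c\,g(v)\ \mbox{ otherwise}.$$
The trees $T$ and $T'$ each resolve $v$ into a binary tree on its $g(v)$ branches. By Theorem~\ref{t:known}(i), at most $\mu(v)$ moves turn one resolution into the other.

Root $S$ at a vertex of degree at least 4, and define, from the leaves upwards,
\begin{equation}\label{e:surplus}
s(v)=\mu(v)+\sum_w\max\{s(w)-1,0\},
\end{equation}
where $w$ ranges over the children of $v$ that are not leaves.

\begin{lemma}\label{l:surplus}
If $v$ is an internal vertex of $S$ other than the root and $s(v)=0$, then no shortest path destroys the split of the edge above $v$.
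\end{lemma}

\begin{proof}
Suppose that a shortest path $\pi$ destroys this split. Let $K$ consist of $v$ and those of its descendants that are joined to $v$ by edges whose splits are all destroyed by $\pi$. Let $A$ be the set of taxa below $v$, and let $A_1,\ldots,A_t$ be the taxon sets of the subtrees hanging below $K$. Each $A_i$ is a cluster of every tree on $\pi$. Choose $a\in A$ and $b\notin A$, and put
$$D=d\big(I|((X\setminus A)\cup\{a\})\big)+\sum_{i=1}^t d\big(I|(A_i\cup\{b\})\big).$$

A move that survives in $(X\setminus A)\cup\{a\}$ has at most one cell contained in $A$. A move that survives in $A_i\cup\{b\}$ has three cells contained in $A_i$, and destroys a split that divides $A_i$. A move that destroys the split above a vertex of $K$ has at least two cells contained in $A$, and that split divides no $A_i$. No move therefore falls under two of these descriptions, and $|\pi|\ge D+|K|$.

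On the other hand, we can treat the part above $v$, the subtrees on the $A_i$ and the vertices of $K$ one after another. This gives $d(I)\le D+\sum_{u\in K}\mu(u)$, so $\sum_{u\in K}\mu(u)\ge|K|$. Applying (\ref{e:surplus}) repeatedly within $K$ now yields
$$s(v)\ge\sum_{u\in K}\mu(u)-(|K|-1)\ge1,$$
a contradiction. \qed
\end{proof}

\noindent{\it Proof of Theorem~\ref{t:rlogr}.} We apply two rules exhaustively. The first deletes one taxon of a common cherry. It preserves $r$ and $d$, by Lemmas~\ref{l:joint} and \ref{l:pair}.

The second applies when a degree-3 vertex of $S$ has as its children a leaf $x$ and an internal vertex $v$ with $s(v)=0$, and it deletes $x$. The consensus tree of $I-x$ is $S$ with $x$ deleted and its parent suppressed, so $r$ and $s(v)$ are unchanged. By Lemma~\ref{l:surplus}, a shortest path for $I-x$ keeps the edge above $v$. Attaching $x$ to this edge in every tree gives a path for $I$. Hence $d(I)=d(I-x)$.

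Now suppose that neither rule applies. The degrees $g(v)\ge4$ sum to at most $4r$, so at most $4r$ taxa have a parent of degree at least 4 in $S$. Every other taxon has a unique sibling $v$, which is internal and satisfies $s(v)\ge1$. Summing (\ref{e:surplus}) over all internal vertices shows that the number of non-root vertices with $s(v)\ge1$ equals $\sum_v\mu(v)-s(\mathrm{root})$. Thus the number of taxa is at most
$$4r+\sum_v\mu(v)\le\sum_v(g(v)-3)\log_2(r+3)+O(r)=r\log_2r+O(r).$$
For the last assertion, note that the answer is no if $r>k$, and yes if $r=0$. \qed

\section{Tightness of the near-linear kernel}

The logarithmic factor in Theorem~\ref{t:rlogr} cannot be removed. The proof uses the idea of Li, Tromp and Zhang \cite{ltz} of solving two copies of a hard instance simultaneously.

\begin{proposition}\label{p:tight}
There are instances $I$ with $r=r(I)$ arbitrarily large such that every set $Y$ with $d(I|Y)=d(I)$ has $\Omega(r\log r)$ taxa.
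\end{proposition}

\begin{proof}
For an ordering $\alpha$ of $\{1,\ldots,h\}$, let $K_\alpha$ be the rooted tree $(\alpha_1,(\alpha_2,(\ldots,(\alpha_{h-1},\alpha_h))))$. Attaching an extra taxon to the root gives $h!/2$ different unrooted trees. By Theorem~\ref{t:known}(ii), two of them, arising from $\alpha$ and $\beta$, are at distance $D=\Omega(h\log h)$.

Let $m=\lfloor D/4\rfloor$. To form $T$, take two copies of $K_\alpha$, on taxa $a_1,\ldots,a_h$ and $b_1,\ldots,b_h$. Join their roots by a path with $m$ interior vertices, and attach taxa $x_1,\ldots,x_m$ to these vertices. Form $T'$ from $K_\beta$ in the same way. Then $r\le2h$. Moreover $r\to\infty$ as $h\to\infty$, because $D\le d(I)$ and $d(I)$ is bounded in terms of $r$ by Theorem~\ref{t:rlogr}.

With $m-1$ moves we can gather $x_1,\ldots,x_m$ into one pendant subtree, which makes the two copies siblings. At most three moves turn a pendant subtree $((a,A),(b,B))$ into $((a,b),(A,B))$. So at most $3h$ more moves produce a single copy of $K_\alpha$ whose leaves are replaced by the cherries $\{a_i,b_i\}$. We turn this into $K_\beta$ with $D$ moves, and then separate the copies and spread out the $x_i$ again. For large $h$,
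$$d(I)\le D+6h+2m<2D.$$

Let $\pi$ be a shortest path. If $\delta_\pi(x_i)=0$, then a split separating the two copies is never destroyed. No move then survives in both $\{a_1,\ldots,a_h,b_1\}$ and $\{b_1,\ldots,b_h,a_1\}$, so $|\pi|\ge2D$, a contradiction. Hence $d(I-x_i)<d(I)$ for every $i$. It follows that $Y$ contains all of $x_1,\ldots,x_m$, and $m=\Omega(r\log r)$. \qed
\end{proof}

\section{Discussion and future work}

We have not optimized the constants in Theorems~\ref{t:kernel} and \ref{t:alg}, and they are large. Theorem~\ref{t:alg} improves on the algorithm of \cite{dasgupta} when $p$ is small relative to $k$. It does not lower the base of the exponential when $p$ and $k$ are comparable.

The cubic bound is the product of three linear factors: the number of sides, the number of disjoint joints in a class, and the length of a crossed chain. The last two thresholds both allow for a path that spends its whole excess in one place. Could local budgets, like those of Section~\ref{s:rlogr}, remove one of these factors? It also remains open whether there is a kernel with $O(k)$ taxa. Proposition~\ref{p:tight} does not exclude one, since it measures size in terms of $r$ and concerns only reductions that delete taxa without changing the distance.

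\appendix
\section{Proof of Theorem~\ref{t:chain}}

We start with three observations.

First, if $C'$ is a crossed chain disjoint from a crossed chain $C$, then $C'$ lies within one of the sets $P,W,Q$ of $C$. Indeed, in each tree the parents of the taxa of $C'$ form a path. This path contains no parent of a taxon of $C$, because such taxa are in no cherry. So $C'$ lies within $P\cup W$ or $Q$, and also within $P$ or $W\cup Q$.

Second, deleting one taxon from a chain $C_j$ with at least three taxa gives the same instance, up to renaming, whichever taxon is chosen. By the first observation, all the chains remain crossed chains.

Third, such a deletion lowers $r$ by exactly 1. A nontrivial split of $T$ or $T'$ either has a side disjoint from $C_j$ or divides $C_j$. The sides disjoint from $C_j$ are not affected by the deletion. Each tree has $|C_j|-1$ nontrivial splits that divide $C_j$. None of them is shared, since $W$ is on the side of the first taxon of $C_j$ in $T$ and on the other side in $T'$.

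We pass from $I$ to $I^\circ$ by deleting one taxon at a time. Let $I^+$ and $I^-$ be consecutive instances in this sequence, and let $C$ be the chain that is shortened. We prove two claims. In both, the new path preserves each of the $t$ chains that the old path preserves.\\

\noindent{\bf Claim 1.} From a path $\pi^+$ for $I^+$ we obtain a path $\pi^-$ for $I^-$ with $\ex(\pi^-)\le\ex(\pi^+)$. The inequality is strict if $\pi^+$ does not preserve $C$.\\

By (\ref{e:trip}), every taxon $x$ of a crossed chain has $\delta(x)\ge1$ in every path. If $\pi^+$ preserves $C$, fix a taxon of $C$ with $\delta=1$ and delete a different one. Otherwise delete any taxon of $C$. The restricted path loses at least one move in the first case and at least two in the second, while $r$ drops by 1.

Now let $y$ be a remaining taxon of one of the chains with $\delta_{\pi^+}(y)=1$. The tripartition at its parent takes only the two values in (\ref{e:trip}), whose parts other than $\{y\}$ have at least two taxa. After the deletion, the tripartition at the parent of $y$ is therefore the restriction of the old one at all times, and it still changes only once. This proves Claim~1.\\

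\noindent{\bf Claim 2.} From a path $\pi^-$ for $I^-$ we obtain a path $\pi^+$ for $I^+$ with $\ex(\pi^+)=\ex(\pi^-)$ if $\pi^-$ preserves $C$, and $\ex(\pi^+)=\ex(\pi^-)+1$ otherwise.\\

We choose $x\in C$ and form $I^+$ by inserting a new taxon $x'$ immediately after $x$.

Suppose first that $\pi^-$ preserves $C$, and choose $x$ with $\delta_{\pi^-}(x)=1$. By (\ref{e:trip}), the unique move with cell $\{x\}$ has the other cells $P_x$, $W$ and $Q_x$, and it takes the subtree on $W$ past $x$. In every tree of $\pi^-$, attach $x'$ to the edge that leaves the parent of $x$ in the direction of $Q_x$. Every other move remains a move, with $x'$ added to the cell that contains $x$. We replace the exceptional move by two moves, which take the subtree on $W$ first past $x$ and then past $x'$. Their cells are
$$\{x\},\ P_x,\ W,\ Q_x\cup\{x'\}\qquad\mbox{and}\qquad\{x'\},\ P_x\cup\{x\},\ W,\ Q_x.$$
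The length and $r$ both grow by 1, and $\delta_{\pi^+}(x)=1$. No taxon of another chain forms one of these cells on its own. This is because $|P_x|,|Q_x|\ge2$ and, by the first observation, $W$ contains every other chain that it meets. So $\delta$ is unchanged for the taxa of the other chains.

Suppose next that $\pi^-$ does not preserve $C$, and choose any $x\in C$. Use one move to make $\{x,x'\}$ a cherry, follow $\pi^-$ with this cherry in place of $x$, and use one more move to undo the cherry. The length grows by 2 and $r$ by 1. The two new moves have cells $\{x\}$, $\{x'\}$ and two cells of size at least two, so again $\delta$ is unchanged for the taxa of the other chains. This proves Claim~2.\\

Applying Claim~2 repeatedly to any path for $I^\circ$ shows that $\ex(I)$ is at most the minimum in the theorem. For the converse, apply Claim~1 repeatedly to a shortest path for $I$, and let $\pi$ be the resulting path for $I^\circ$. If $\pi$ does not preserve $C_j^\circ$, then this chain was not preserved at any stage, so each of its $|C_j|-2$ deletions lowered the excess. Hence the expression in the theorem, evaluated at $\pi$, is at most $\ex(I)$. \qed

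\end{document}
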